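# Optimal bounds on effective temperatures in soft glassy materials with hydrodynamic interactions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Microrheology finds that colloidal glasses and gels obey the fluctuation-dissipation theorem (FDT) over several decades in frequency. The standard explanation, that they produce little entropy per particle, neglects the flow of the solvent. We treat rigid Brownian particles with exact many-body Stokes hydrodynamics, arbitrary interactions and arbitrary preparation. We prove that the FDT violation, summed over particles, frequencies and ages, is bounded by the free energy released times a collective mobility. For rotations and for the separations of neighbours this mobility stays bounded in large samples, so the FDT is restored uniformly in the sample size. For translations it grows as the square of the chamber thickness, and the constant in the bound is optimal. We construct suspensions whose translational effective temperature diverges although the free energy released per particle tends to zero.

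## Introduction

A glass can evolve for days and still look thermal on short time scales. One way to quantify this is to compare its spontaneous fluctuations with its linear response. In equilibrium the FDT fixes their ratio. Out of equilibrium the ratio defines an effective temperature [1], which in simulated glasses exceeds the bath temperature $T$ at long times [2,3].

In colloids this excess has been hard to find. Jabbari-Farouji et al. [4] measured the displacement spectrum and the response function $\alpha(\omega)$ of the same trapped bead and formed

$$\frac{T_{\rm eff}}{T}=\frac{\omega\langle|x(\omega)|^2\rangle}{2k_BT\alpha''(\omega)}.\tag{1}$$

They found $T_{\rm eff}=T$ in hard-sphere glasses and in Laponite glasses and gels, at frequencies ranging from 0.1 Hz to $10^4$ Hz. They left the contrast with simulations unexplained. Later work on Laponite agreed with them [5,6], while other experiments report violations [7,8].

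The closest theoretical result is due to Cugliandolo, Dean and Kurchan (CDK) [9]. They bounded the violation in an aging system by the entropy production per particle. Harada and Sasa related the integrated violation to heat in steady states [10]. More recent work gives spectral bounds for steady states [11,12] and exact frequency-domain and finite-time relations [13,14].

The CDK argument gives each particle its own independent friction, which is not true of a suspension. The solvent couples all the particles, and a flow on the scale of the chamber moves many of them at little cost. To our knowledge it has not been determined whether a small entropy production per particle still enforces the FDT.

In this Letter we show that the answer depends on what is measured. It is yes for rotations and relative displacements, and no for displacements in the laboratory frame. For the latter we find the best possible replacement.

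## Model

We set $k_B=1$. A closed chamber with no-slip walls lies between two planes a distance $h$ apart. It holds a solvent of viscosity $\eta$ and $N$ rigid particles of any shape, colloids and probes alike. Their centroids and orientations form the configuration $X$, and $\nabla$ acts on both.

The potential $U(X)$ is bounded below and may include traps, gravity and many-body forces. It contains a steric repulsion, as steep as one likes, that keeps surfaces apart. With $M(X)$ the exact Stokes mobility matrix, the probability density obeys

$$\partial_tp=-\nabla\cdot(pv),\qquad v=-M\nabla(U+T\ln p).\tag{2}$$

The free energy $F=\langle U+T\ln p\rangle$ then satisfies

$$-\dot F=\langle v\cdot M^{-1}v\rangle .\tag{3}$$

The initial state is any state with finite $F$. As usual, we assume enough smoothness and decay near contact for second moments to exist and for integrations by parts to leave no boundary terms. No constant below depends on $U$ or on the initial state.

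Let $V$ be any list of translational and angular velocities, and let $\mathbf u$ be the Stokes flow they produce. Extend $\mathbf u$ as a rigid motion inside each particle and by zero outside the chamber. It is then continuous and divergence-free. The viscous dissipation is $\frac\eta2\int|\nabla\mathbf u+\nabla\mathbf u^{\mathsf T}|^2$, and integration by parts gives

$$V\cdot M^{-1}V=\eta\int|\nabla\mathbf u|^2=\eta\int|\nabla\times\mathbf u|^2 ,\tag{4}$$

with integrals over all space. By Helmholtz's theorem, $\mathbf u$ minimises the dissipation among all divergence-free fields that vanish at the walls and move the particles with velocities $V$ [15].

A measurement *channel* is a signal $dJ=\ell(X)\circ dX$ in the Stratonovich sense. Examples are one component of a particle's displacement, or of its rotation. We monitor $K$ channels $\ell_\alpha$. Two mobilities characterise them. The first, $\mu_0$, is an upper bound on each $\ell_\alpha\cdot M\ell_\alpha$. The second, $\Lambda$, is the smallest constant such that

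$$\sum_\alpha(\ell_\alpha\cdot V)^2\le\Lambda\,V\cdot M^{-1}V\tag{5}$$

for all $V$ and all accessible configurations. Equivalently, $\Lambda$ is the supremum of the largest eigenvalue of the matrix $\ell_\alpha\cdot M\ell_\beta$.

Walls and other particles can only increase the dissipation [15]. For spheres of radius $a$ we may therefore take $\mu_0=1/6\pi\eta a$ for translations and $\mu_0=1/8\pi\eta a^3$ for rotations. Without hydrodynamic interactions, $\Lambda=\mu_0$.

Because the sample ages, we define passive and active measurements without assuming stationarity. Choose a piecewise smooth waveform $f(t)$ of bounded support with $\int f^2dt=1$, and record $Y=\int f\,dJ$. The passive measurement gives $S$. The active one applies the force $\epsilon f(t)\ell$ and gives $A$:

$$S=\langle Y^2\rangle,\qquad A=\partial_\epsilon\langle Y\rangle\big|_{\epsilon=0},\qquad T_{\rm eff}=\frac{S}{2A}.\tag{6}$$

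For a long sinusoid in a stationary state, $S=\omega^2\langle|x(\omega)|^2\rangle$ and $A=\omega\alpha''(\omega)$, so Eq. (6) reduces to Eq. (1). We measure the violation by

$$\delta=\frac{|S-2TA|}{2T\mu_0}=\frac{|A|}{\mu_0}\left|\frac{T_{\rm eff}}{T}-1\right| .\tag{7}$$

## Results

We first bound the violation in terms of $\Lambda$. Fix an interval of ages $[t_1,t_2]$ of length $\tau$, and let $\Delta F=F(t_1)-F(t_2)$. An overbar denotes the mean over the channels, and also over the waveforms where there are several.

**Theorem 1.** (a) *For any orthonormal family of waveforms $f_j$ supported in the interval,*

$$\sum_{\alpha,j}\left(\sqrt{1+4\delta_{\alpha j}}-1\right)^2\le\frac{2\Lambda}{\mu_0}\,\frac{\Delta F}{T}.\tag{8}$$

*In particular, for $n$ waveforms,*

$$\bar\delta\le\sqrt\rho+\rho,\qquad \rho=\frac{\Lambda\,\Delta F}{2Kn\,\mu_0T}.\tag{9}$$

(b) *Let $B_\alpha(s)$ be the mean square of $J_\alpha(t_2)-J_\alpha(s)$, and let $\chi_\alpha(s)$ be the response of this increment to a constant force applied from time $s$. If $\chi^*=\max_{s\in[t_1,t_2]}\bar\chi(s)$ is positive, then at $s=t_1$*

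$$\frac{\overline{|B-2T\chi|}}{2T\chi^*}\le2\sqrt{\rho'}+\rho',\qquad\rho'=\frac{\tau\Lambda\,\Delta F}{2KT\chi^*}.\tag{10}$$

*Proof.* Consider one channel and one waveform. In Itô form,

$$dJ=(w+q)\,dt+\ell\cdot\sqrt{2TM}\,dW,\qquad w=\ell\cdot v,\qquad q=\frac Tp\nabla\cdot(pM\ell),$$

since $w+q=-\ell\cdot M\nabla U+T\nabla\cdot(M\ell)$. Hence $Y=\mathcal N+H+Z$, where

$$\mathcal N=\int f\,\ell\cdot\sqrt{2TM}\,dW,\qquad H=\int fq\,dt,\qquad Z=\int fw\,dt .$$

We have $\langle\mathcal N^2\rangle\le2T\mu_0$. By Girsanov's theorem, the applied force multiplies the weight of a path by $1+\epsilon\mathcal N/2T+O(\epsilon^2)$. Therefore $2TA=\langle Y\mathcal N\rangle$.

Now let $G=\int f\,b(t,X_t)\,dt$ for any function $b$, and let $g(t,X)$ be the expectation of $\int_t^{t_2}fb\,ds$ given $X_t=X$. Itô's formula gives

$$G=g(t_1,X_{t_1})+\int\nabla g\cdot\sqrt{2TM}\,dW .$$

Using this and then integrating by parts,

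$$\langle\mathcal NG\rangle=2T\int f\,\langle\nabla g\cdot M\ell\rangle\,dt=-2\int f\,\langle qg\rangle\,dt .$$

The Markov property gives $\langle G^2\rangle=2\int f\langle bg\rangle\,dt$. Adding the two,

$$\langle\mathcal NG\rangle+\langle G^2\rangle=2\int f\,\langle(b-q)g\rangle\,dt .\tag{11}$$

For (a), take $b=q$, so that $G=H$. Equation (11) says that $R=\frac12\mathcal N+H$ has $\langle R^2\rangle=\frac14\langle\mathcal N^2\rangle$. Since $Y-\frac12\mathcal N=R+Z$,

$$S-2TA=\langle(Y-\tfrac12\mathcal N)^2\rangle-\tfrac14\langle\mathcal N^2\rangle=2\langle RZ\rangle+\langle Z^2\rangle .$$

Put $c^2=T\mu_0/2$ and $z^2=\langle Z^2\rangle$. The Cauchy–Schwarz inequality gives $4c^2\delta\le2cz+z^2$, that is,

$$c^2\left(\sqrt{1+4\delta}-1\right)^2\le z^2 .$$

Apply Bessel's inequality along each trajectory, followed by Eqs. (5) and (3):

$$\sum_{\alpha,j}z_{\alpha j}^2\le\int_{t_1}^{t_2}\sum_\alpha\langle w_\alpha^2\rangle\,dt\le\Lambda\,\Delta F .\tag{12}$$

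This proves Eq. (8). Its summand is convex and increasing in $\delta$, so Eq. (9) follows from Jensen's inequality.

For (b), take $b=w+q$ and let $f$ be the indicator of $[s,t_2]$; Eq. (11) does not require $f$ to be normalised. Then $G=Y-\mathcal N$, the left side of Eq. (11) is $\langle Y^2\rangle-\langle Y\mathcal N\rangle$, and

$$B(s)-2T\chi(s)=2\int_s^{t_2}\big\langle w(t)\,[J(t_2)-J(t)]\big\rangle\,dt .\tag{13}$$

Let $\sigma(t)^2=\overline{\langle w^2\rangle}$ and $Q(s)=2T\chi^*+2\int_s^{t_2}\sigma\bar B^{1/2}dt$. By Eq. (13) and Cauchy–Schwarz,

$$\overline{|B-2T\chi|}\le Q-2T\chi^*,$$

and hence $\bar B\le Q$. It follows that $-Q'\le2\sigma Q^{1/2}$, so

$$Q(t_1)^{1/2}\le(2T\chi^*)^{1/2}+\int_{t_1}^{t_2}\sigma\,dt .$$

By Eq. (12), the last integral is at most $(\tau\Lambda\Delta F/K)^{1/2}$. This gives Eq. (10). ∎

That the violation is a correlation with the current velocity $v$, as in Eq. (13), is well known [9,16]. The splitting used in (a) is the forward–backward martingale decomposition of Lyons and Zheng [17].

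Every term in Eq. (8) is non-negative, so violations at different places, directions or frequencies cannot cancel. One finite budget covers all frequencies and the whole life of the sample, however heterogeneous it is.

Next we estimate $\Lambda$. Let $\mathcal V$ be the smallest volume of a monitored particle.

**Theorem 2.** *The following bounds hold at any concentration, with all many-body and lubrication effects included.*

(a) *For rotations of particles of any shape, $\Lambda\le1/(4\eta\mathcal V)$. For equal spheres,*

$$\Lambda/\mu_0\le3/2 .\tag{14}$$

(b) *For translations of particles of any shape, $\Lambda\le h^2/(\pi^2\eta\mathcal V)$. For equal spheres,*

$$\frac\Lambda{\mu_0}\le\frac{9h^2}{2\pi^2a^2}.\tag{15}$$

*If the centres of the monitored spheres stay at least $2r$ apart, with $r\ge a$, then also*

$$\sqrt{\frac\Lambda{\mu_0}}\le\sqrt{\frac{9ah^2}{2\pi^2r^3}}+\sqrt{\frac32}.\tag{16}$$

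(c) *For equal spheres, take as channels the components of the relative displacements $\psi(\mathbf x_i-\mathbf x_j)\circ d(\mathbf x_i-\mathbf x_j)$, where $0\le\psi\le1$ and $\psi$ vanishes beyond a distance $d$. Then $\Lambda\le md^2/(\eta\mathcal V)$. Here $m$ is the largest number of monitored pairs within distance $d$ whose convex hulls share a point, and $m\le\frac12(2+d/a)^6$.*

*Proof.* (a) Inside particle $i$, $\nabla\times\mathbf u=2\boldsymbol\Omega_i$. The particles are disjoint, so $4\mathcal V\sum_i|\boldsymbol\Omega_i|^2\le\int|\nabla\times\mathbf u|^2$. Now use Eq. (4).

(b) The centroid velocity $\mathbf V_i$ is the mean of $\mathbf u$ over particle $i$, and $\mathbf u$ vanishes on both bounding planes. Poincaré's inequality gives

$$\mathcal V\sum_i|\mathbf V_i|^2\le\int|\mathbf u|^2\le\frac{h^2}{\pi^2}\int|\nabla\mathbf u|^2 .$$

For Eq. (16), let $\mathbf m_i$ be the mean of $\mathbf u$ over the ball $D_i$ of radius $r$ about $\mathbf x_i$. These balls are disjoint, so the same argument gives

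$$\tfrac43\pi r^3\sum_i|\mathbf m_i|^2\le\frac{h^2}{\pi^2}\int|\nabla\mathbf u|^2 .$$

The mean of $\mathbf u$ over a concentric spherical surface of radius $s\le a$ equals $\mathbf V_i$. For $a<s\le r$, integrate its radial derivative and use Cauchy–Schwarz. Its squared distance from $\mathbf V_i$ is then at most

$$\int_a^\infty\frac{ds'}{4\pi s'^2}\int_{D_i}|\nabla\mathbf u|^2=\frac1{4\pi a}\int_{D_i}|\nabla\mathbf u|^2 .$$

Since $\mathbf m_i$ is an average of these surface means, $|\mathbf m_i-\mathbf V_i|^2$ obeys the same bound. Summing over $i$ and using the triangle inequality gives Eq. (16).

(c) With $\mathbf r=\mathbf x_i-\mathbf x_j$,

$$\mathbf V_i-\mathbf V_j=\frac1{\mathcal V}\int_{|\mathbf y|<a}d\mathbf y\int_0^1ds\;(\mathbf r\cdot\nabla)\,\mathbf u(\mathbf x_j+s\mathbf r+\mathbf y).$$

So $|\mathbf V_i-\mathbf V_j|^2$ is at most $d^2/\mathcal V$ times the integral of $|\nabla\mathbf u|^2$ over the convex hull of the pair. Summing over pairs gives the bound on $\Lambda$. A point of the hull lies within $d+a$ of both centres, and at most $(2+d/a)^3$ disjoint spheres have centres that close to a given point. This bounds $m$. ∎

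An octave $[\nu,2\nu]$ observed for a time $t$ contains $n\simeq2\nu t$ orthonormal sines and cosines. Suppose that the available free energy is at most proportional to $N$, and that we monitor the rotations or neighbour separations of a fixed fraction of the particles. Theorems 1 and 2 then give

$$\bar\delta=O\big((\nu t)^{-1/2}\big)\quad\text{as }\nu t\to\infty,$$

uniformly in the size of the sample. This holds for glasses, gels and supercooled fluids alike.

For translations, Eq. (15) carries the large factor $(h/a)^2$. We now show that this factor is real. Consider equal spheres, monitor all $3N$ translations, and let $\Lambda^0$ be the largest eigenvalue of the translational mobility matrix $M^0$ in a contact-free configuration $X^0$.

**Theorem 3.** (a) *Fill a cube of side $h\gg a$ with a face-centred cubic array at any fixed volume fraction $\phi$ below close packing. Then $\Lambda^0\ge c_\phi\,\mu_0(h/a)^2$, with $c_\phi>0$.*

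(b) *For every $X^0$, there are relaxing systems in which the left side of Eq. (8), divided by $2\Lambda^0\Delta F/\mu_0T$, exceeds any given number below 1. No smaller constant in Eq. (8) is therefore valid for all potentials.*

(c) *Fix any waveform $f$, of any frequency and at any age. There is a sequence of relaxing systems at volume fraction $\phi$ for which*

$$\frac{F(0)-F_{\rm eq}}{NT}\to0\qquad\text{and}\qquad\frac{\overline{T_{\rm eff}}}{T}\to\infty .$$

*In (b) and (c), the only forces besides steric repulsion are identical harmonic traps, one for each sphere.*

*Proof.* (a) Choose a smooth vector field $\boldsymbol\Psi_0$, compactly supported inside the unit cube, whose curl equals $\mathbf e_x$ on the central cube of side $1/2$. Put $\boldsymbol\Psi(\mathbf y)=h\boldsymbol\Psi_0(\mathbf y/h)$. Its second derivatives are $O(1/h)$.

Let $\boldsymbol\Psi_i$ be the first-order Taylor polynomial of $\boldsymbol\Psi$ at $\mathbf x_i$. The gaps between spheres are a fixed fraction of $a$. We can therefore choose cutoffs $\theta_i$ with disjoint supports, equal to 1 on sphere $i$, whose first and second derivatives are $O(1/a)$ and $O(1/a^2)$. Define

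$$\tilde{\mathbf u}=\nabla\times\Big[\boldsymbol\Psi+\sum_i\theta_i(\boldsymbol\Psi_i-\boldsymbol\Psi)\Big].$$

This field is divergence-free, vanishes near the walls and is constant on each sphere. On the support of $\theta_i$, the difference $\boldsymbol\Psi_i-\boldsymbol\Psi$ is $O(a^2/h)$ and its gradient is $O(a/h)$. Hence $|\nabla\tilde{\mathbf u}|=O(1/h)$ everywhere.

By Helmholtz's theorem, the particle velocities defined by $\tilde{\mathbf u}$ have $V\cdot M^{-1}V=O(\eta h)$. A number of order $(h/a)^3$ of the spheres lie in the central cube and move with unit speed. So $\Lambda^0$ is at least a constant times $h^2/\eta a^3$.

(b, c) Let $x$ list the $3N$ centre coordinates, and let $\hat e$ be a unit eigenvector of $M^0$ with eigenvalue $\Lambda^0$. Choose a rate $\lambda>0$ and a number $E>0$. Take

$$U=\tfrac12\kappa|x-x^0|^2+U_{\rm steric},\qquad\kappa=\lambda/\Lambda^0,$$

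with $U_{\rm steric}\ge0$ vanishing near $X^0$.

Put $\zeta=(x-x^0)/\sqrt T$. Start with uniform orientations, and with $\zeta$ Gaussian of covariance $\kappa^{-1}$ times the identity and mean $\pm s\hat e$. The two signs are equally likely, and $\kappa s^2/2=E$. Cut this law off smoothly outside a fixed small neighbourhood of $X^0$.

Now let $T\to0$ with everything else fixed, so that the excursions become small compared with the gaps. The probability of leaving the neighbourhood in a finite time is exponentially small in $1/T$, and $M$ is smooth there. By the standard small-noise expansion [18], $\zeta$ converges in mean square to the solution of

$$d\zeta=-\kappa M^0\zeta\,dt+\sqrt{2M^0}\,dW .\tag{17}$$

Thus $S/T$ and $A=\langle Y\mathcal N\rangle/2T$ converge to their values for Eq. (17). By Laplace's method, so does the initial relative entropy $[F(0)-F_{\rm eq}]/T$. By convexity its limit is at most $E$. It suffices to work with Eq. (17) and then take $T$ small enough.

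The solution is $\zeta=\zeta_{\rm eq}\pm s\hat e\,e^{-\lambda t}$, where $\zeta_{\rm eq}$ is the equilibrium process and is independent of the sign. Because Eq. (17) is linear, $A_\alpha$ keeps its equilibrium value. A normal mode of mobility $\mu$ has $\omega\alpha''=\mu\omega^2/(\omega^2+\kappa^2\mu^2)\le\mu$. Summing over modes gives $0<A_\alpha\le M^0_{\alpha\alpha}\le\mu_0$.

The second term of the solution adds to $S_\alpha$, and gives

$$\frac{T_{{\rm eff},\alpha}}{T}-1\ge\delta_\alpha=\frac{\beta E\Lambda^0}{2\mu_0}\,\hat e_\alpha^2,\qquad\beta=2\lambda\Big(\int fe^{-\lambda t}dt\Big)^2 .\tag{18}$$

For (b), take $f\propto e^{-\lambda t}$ on a long interval starting at $t=0$, so that $\beta$ is close to 1. As $E\to\infty$, the left side of Eq. (8) is asymptotic to $4\sum_\alpha\delta_\alpha=2\beta E\Lambda^0/\mu_0$, while $\Delta F/T\le E$.

For (c), the Laplace transform of $f$ does not vanish identically, so we can fix $\lambda$ with $\beta>0$. Take the array in (a) and $E=(h/a)^2$. Since $N$ is of order $(h/a)^3$, we have $E/N\to0$ as $h/a\to\infty$. Meanwhile $\bar\delta=\beta E\Lambda^0/6N\mu_0$ is at least a constant times $h/a$, and diverges. ∎

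Without hydrodynamic interactions, Eq. (9) would force $\bar\delta\to0$ whenever the free energy released per particle tends to zero. Part (c) shows that this principle fails in a suspension. The mean displacement in the example is zero. Since $f$ is arbitrary, no fixed linear filtering or detrending of a single trace removes the effect.

The same arguments classify local displacement measurements. Suppose that channels $\sum_jc_j\,dx_j$, each involving a bounded cluster of neighbours, are repeated throughout the sample. If $\sum_jc_j=0$, each is a combination of separations, and Theorem 2(c) bounds $\Lambda$ independently of $h$. If $\sum_jc_j\ne0$, the trial flow $\tilde{\mathbf u}$ shows that $\Lambda$ grows as $h^2$. The bound is therefore independent of sample size exactly when the conjugate forces add up to zero.

To show the magnitudes involved, we use parameters from Ref. [4]: spheres of diameter 397 nm, treated as monodisperse, with $h=70\ \mu$m and $t=12$ h. We monitor the colloids themselves, so $K=3N$. The free energy released was not measured, and we take $\Delta F=NT$ for illustration. Equations (9), (14) and (15) give the following upper bounds on $\bar\delta$ in the octave above $\nu$.

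| $\nu$ | Rotation | Translation |
|---|---|---|
| 0.1 Hz | $5.5\times10^{-3}$ | 2.2 |
| 1 Hz | $1.8\times10^{-3}$ | 0.45 |
| 100 Hz | $1.8\times10^{-4}$ | 0.035 |

## Discussion and Conclusions

We have bounded the FDT violation in any aging Brownian suspension, at all frequencies and with the solvent flow treated exactly. With $\Lambda=\mu_0$, Eq. (10) is a version of the CDK bound [9]. The new results are the frequency-resolved sum rule with its optimal constant, the bounds on $\Lambda$, and the resulting difference between force-free measurements and laboratory-frame displacements. Unlike the spectral bounds of Ref. [12], Eq. (8) needs no stationarity and contains no relaxation gap or smallest state probability, which are uncontrolled in a glass.

The authors of Ref. [4] expected the violations seen in simulations [2,3] because part of their band lay on the plateau of the correlation function. Equation (10) shows that reaching the plateau is not sufficient, since the age also enters. If free energy is released at a rate of order $NT/t_w$ at age $t_w$, and $K$ is of order $N$, the FDT holds on the plateau for lags

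$$\tau\ll(t_w\chi^*/\Lambda)^{1/2}.$$

This is the square-root law of CDK, with the collective mobility in place of the bare one. The simulations follow lags comparable with the age, where the bound gives no constraint. The lags in the hard-sphere experiments were thousands of times shorter than the final age of the samples.

Jop et al. [5] saw beads several microns apart drift together, and attributed this to an artifact such as a leak or a bubble. Our results do not identify the cause of that drift. They do show that thermodynamics allows such common motion even in a sealed sample, at a negligible cost per particle. A large translational $T_{\rm eff}$ therefore need not imply appreciable local dissipation. A violation in the rotations or separations of a finite fraction of the particles does imply it.

Velocity fluctuations that grow with container size are familiar from sedimentation [19], and variational bounds on mobilities go back at least to Rotne and Prager [20]. Theorem 3 shows that the size dependence also sets the worst case for the FDT. It does not claim that a typical sample reaches that case.

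The bounds have three limitations:

1. They charge all of $\Delta F$ to the monitored particles. For very dilute probes, such as the beads of Ref. [4], they remain valid but are numerically weak, because dissipation concentrated at the probes is not excluded. They do not replace those measurements.
2. The quantity $\delta$ contains the factor $A/\mu_0$, which is small for a caged particle at low frequency. Equation (10) is then the better estimate.
3. We have neglected solvent inertia. For flows that span a 70 $\mu$m chamber, it matters above several hundred hertz.

In conclusion, slow aging enforces the FDT in a suspension of any size when rotations or relative displacements are measured. For displacements in the laboratory frame, the free energy needed for a given violation can be smaller by a factor of order $(h/a)^2$, and by no more than that.
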